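\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H_{(W,P)}}
\newcommand{\tH}{\widetilde{\mathcal H}_{(W,P)}}
\newcommand{\w}{{\underline w}}
\newcommand{\x}{{\underline x}}
\newcommand{\y}{{\underline y}}
\newcommand{\ula}{{\underline\lambda}}
\newcommand{\umu}{{\underline\mu}}
\newcommand{\unu}{{\underline\nu}}
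\newcommand{\on}{{\sf 1}}
\newcommand{\spot}{{\sf spot}}
\newcommand{\fork}{{\sf fork}}
\newcommand{\gap}{{\sf gap}}
\newcommand{\barb}{{\sf bar}}
\newcommand{\scap}{{\sf cap}}
\newcommand{\scup}{{\sf cup}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sT}{{\sf T}}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Koszulity for Hermitian symmetric pairs]{A uniform proof of Koszulity for the Hecke categories\\ of Hermitian symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman, De Visscher, Hazi and Norton proved that, over any field, the anti-spherical Hecke category of a Hermitian symmetric pair is standard Koszul and has the classical Kazhdan--Lusztig polynomials as its graded decomposition numbers. We give a short proof of this theorem. All Dynkin types are treated at once, and the only substantial input is the light leaves basis.
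\end{abstract}

\maketitle

\section*{Introduction}

The graded decomposition numbers of an anti-spherical Hecke category are called $p$-Kazhdan--Lusztig polynomials. In characteristic zero they are the classical anti-spherical Kazhdan--Lusztig polynomials \cite{EW14,LW}, but in general they depend on $p$ in a very complicated way \cite{Wil}. For Hermitian symmetric pairs the classical polynomials have closed combinatorial descriptions \cite{ES,Boe,Bre}, and Bowman, De Visscher, Hazi and Norton discovered that nothing changes in positive characteristic. We give a new proof of their main result \cite[Theorem A]{BDHN}.

\begin{thmA}
For every Hermitian symmetric pair $(W,P)$ and every field $\Bbbk$, of any characteristic $p\geq0$, the anti-spherical Hecke category $\cH$ is standard Koszul. Its $p$-Kazhdan--Lusztig polynomials are the classical anti-spherical Kazhdan--Lusztig polynomials, and so do not depend on $p$.
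\end{thmA}

The proof in \cite{BDHN} works through the classification of the pairs. It constructs new presentations of the categories, Morita equivalences which reduce types $B$ and $C$ to types $A$ and $D$, and diagrammatic embeddings which permit an induction on the rank. It also draws on the combinatorics of \cite{BDFHN}. Baine \cite{Bai} has since given three more proofs of the statement about $p$-Kazhdan--Lusztig polynomials. One is a short deduction from modular Koszul duality and from isomorphisms between minuscule flag varieties, and the other two compute intersection forms and idempotents explicitly.

We use no classification, no geometry and no induction on the rank. Apart from the light leaves basis, which is what defines the standard modules, the argument needs only a few one-colour relations and the rule for moving a barbell across a strand. We do not reprove the results of \cite{BDHN} on combinatorial invariance and singular Hecke categories.

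\medskip\noindent{\bf Cubes and norms. }
The cosets of $P$ in $W$ form the orbit $\Lambda$ of a minuscule coweight, and light leaves are indexed by paths in $\Lambda$. Let $D_{\la,\mu}(q)$ be the graded number of paths which follow a reduced word for $\mu$ and end at $\la$.

\begin{thmB}
Each $D_{\la,\mu}(q)$ is either zero or equal to $q^d$ for some $d\geq0$. Over every field, the matrix of $p$-Kazhdan--Lusztig polynomials is $D(q)D(0)^{-1}$.
\end{thmB}

There are two steps. We first show that the paths which follow a reduced word end at distinct vertices of a rectangular box, which we call a cube. The relevant intersection forms are therefore $1\times1$ matrices. We then allow one barbell, $t$, to survive on the left of our diagrams, and show that the form of a path of degree $d$ is $\pm t^d$. This forces $d\geq 0$ and leaves no room for a prime to intervene.

That the $D_{\la,\mu}(q)$ are monomials is known from the type-by-type analysis of \cite{BDFHN}; see also \cite{Bai}. The cube is a form of the descriptions of composition factors by orthogonal roots in \cite{ES,CIS} and by cup diagrams in \cite{BS}. The deformation over $\Bbbk[t]$ is the category studied by Libedinsky--Williamson \cite{LW}, and we use it in the spirit of Jantzen's determinant formula. The type-free proofs in Sections~\ref{sec:cube} and~\ref{sec:norm} appear to be new.

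\medskip\noindent{\bf Koszulity by wall-crossing. }
Theorem B shows that the category is positively graded, which is one half of the linearity of resolutions of standard modules. We obtain the other half by induction on length, using wall-crossing functors inside the given category. The method goes back to Vogan \cite{Vog}, and our argument is a module-theoretic version of Elias--Williamson's proof that minimal Rouquier complexes are linear \cite{EW14}. The resolutions in \cite{BS,BDHN} start from the same kind of short exact sequence, but pass through a category of smaller rank. For full flag varieties in good characteristic, Achar--Riche \cite{AR} relate standard Koszulity to the parity of intersection cohomology.

\medskip\noindent{\bf Structure of the paper. }
Section~\ref{sec:setup} recalls the Hecke category and its light leaves. Section~\ref{sec:cube} constructs the cube and Section~\ref{sec:norm} computes the norms. Section~\ref{sec:koszul} deduces Theorems B and A.

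\section{Hecke categories and light leaves}\label{sec:setup}

\subsection{Minuscule coweights and paths}
Let $\Phi$ be an irreducible root system with Weyl group $W$, simple reflections $S$ and simple roots $\alpha_s$. Let $P$ be generated by $S\setminus\{s_0\}$. The pair $(W,P)$ is {\sf Hermitian symmetric} if $\alpha_{s_0}$ has coefficient $1$ in the highest root. These are the pairs
\[
(A_n,A_{k-1}\times A_{n-k}),\ (B_n,B_{n-1}),\ (C_n,A_{n-1}),\ (D_n,A_{n-1}),\ (D_n,D_{n-1}),\ (E_6,D_5),\ (E_7,E_6).
\]
Let $\omega$ be the fundamental coweight attached to $s_0$, and put $\Lambda=W\omega$. The hypothesis says that
\begin{equation}\label{minuscule}
\langle\la,\alpha\rangle\in\{-1,0,1\}\qquad\text{for all }\la\in\Lambda\text{ and }\alpha\in\Phi.
\end{equation}
We fix a $W$-invariant inner product on the space of coweights.

We identify the set ${}^PW$ of minimal coset representatives with $\Lambda$ by $x\mapsto\la=x^{-1}\omega$, and we speak of the length $\ell(\la)$ and of reduced words for $\la$ accordingly. The number $\langle\la,\alpha_s\rangle$ is the coefficient of $\alpha_{s_0}$ in $x\alpha_s$. It vanishes exactly when $xs\notin{}^PW$. Otherwise $xs$ corresponds to $s\la=\la-\langle\la,\alpha_s\rangle\alpha_s^\vee$, and $\ell(s\la)=\ell(\la)+\langle\la,\alpha_s\rangle$. We fix a reduced word $\ula$ for each $\la\in\Lambda$.

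\begin{defn}
A {\sf path} on a word $\w=s_1\cdots s_k$ in $S$ is a sequence $\omega=\la_0,\la_1,\dots,\la_k$ with
\[
\langle\la_{i-1},\alpha_{s_i}\rangle\neq0\quad\text{and}\quad\la_i\in\{\la_{i-1},s_i\la_{i-1}\}\qquad(1\leq i\leq k).
\]
The $i$th step has degree $\langle\la_{i-1},\alpha_{s_i}\rangle$ if $\la_i=\la_{i-1}$, and degree $0$ otherwise. The {\sf degree} of a path is the sum of the degrees of its steps. We write $\Path(\la,\w)$ for the set of paths on $\w$ which end at $\la$, and we set
\[
D_{\la,\mu}(q)=\sum_{\sT\in\Path(\la,\umu)}q^{\deg\sT}.
\]
\end{defn}

On a reduced word for $\mu$ there is one path ending at $\mu$, and all the others end at weights of smaller length. Thus the matrix $D(q)$ is unitriangular.

Any two reduced words for $\mu$ differ by commutations \cite{Ste}. Indeed, if a longer braid move in $r,s$ could be applied after a prefix for $\la$, then $\langle\la,\alpha_r\rangle=\langle\la,\alpha_s\rangle=1$, and the root $\alpha_r+\alpha_s$ would violate \eqref{minuscule}.

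\subsection{The Hecke category and its deformation}
Fix a field $\Bbbk$. We use the diagrammatic category of \cite{EW16} for the realisation which has the simple roots as a basis and has the Cartan matrix of $\Phi$. As in \cite{BDHN,Haz}, the cinching relation is included among its relations. The objects are the words in $S$. The morphisms are generated by
\[
\spot_s\colon s\to\varnothing,\qquad\fork_s\colon ss\to s
\]
of degrees $1$ and $-1$, by braid vertices of degree $0$, and by the images of these under the anti-involution $*$ which turns a diagram upside down. We put
\[
\scap_s=\spot_s\fork_s,\qquad\scup_s=\scap_s^*,\qquad\barb_s=\spot_s\spot_s^*,\qquad\gap_s=\spot_s^*\spot_s.
\]
We identify $\barb_s$ with $\alpha_s$ and extend this linearly to the root lattice. We shall compute only with the following relations and their images under $*$:
\begin{gather}
\fork_s(\spot_s^*\otimes\on_s)=\on_s=\fork_s(\on_s\otimes\spot_s^*),\qquad\fork_s\fork_s^*=0,\label{unit}\\
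(\scap_s\otimes\on_s)(\on_s\otimes\scup_s)=\on_s=(\on_s\otimes\scap_s)(\scup_s\otimes\on_s),\label{zigzag}\\
\on_s\otimes\alpha=s(\alpha)\otimes\on_s+\langle\alpha_s^\vee,\alpha\rangle\,\gap_s.\label{force}
\end{gather}
In addition, the crossing $\beta$ of two commuting colours is invertible, with inverse $\beta^*$. So any two reduced words for a weight are related by a product of crossings, and this has degree $0$ and is inverted by $*$. We fix such isomorphisms and suppress them from the notation. In particular, we identify $\underline{s\la}$ with $\ula s$ whenever $\langle\la,\alpha_s\rangle=1$.

\begin{defn}
Let $\tH$ be the quotient of the diagrammatic category by all morphisms which factor through a word beginning with a letter of $S\setminus\{s_0\}$. It is $\Bbbk[t]$-linear, where $t$ has degree $2$ and acts by $f\mapsto\barb_{s_0}\otimes f$. The {\sf anti-spherical Hecke category} is $\cH=\tH/(t)$.
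\end{defn}

On the far left of a diagram in $\tH$, every barbell other than $\barb_{s_0}$ is zero, and so a root $\alpha$ acts there as $\langle\omega,\alpha\rangle t$. Thus $\cH$ is the category of \cite{BDHN}. The functors $-\otimes\on_s$ are defined on both quotients.

\subsection{Light leaves}
Each $\sT\in\Path(\la,\w)$ has a {\sf light leaf} $c_\sT\colon\w\to\ula$ of degree $\deg\sT$. The leaf of the empty path is $\on_\varnothing$. Suppose that $\langle\la,\alpha_s\rangle=1$, and that a path on $\w$ with leaf $f$ ends at $\la$ or at $s\la$. Its two extensions to $\w s$ have the following leaves.
\begin{equation}\label{leaves}
\begin{array}{l|ll}
&\text{new endpoint }s\la&\text{new endpoint }\la\\ \hline
\text{old endpoint }\la&f\otimes\on_s&f\otimes\spot_s\\
\text{old endpoint }s\la&(\on_\ula\otimes\fork_s)(f\otimes\on_s)&(\on_\ula\otimes\scap_s)(f\otimes\on_s)
\end{array}
\end{equation}
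Let $J_n$ be the ideal spanned by the morphisms which factor through a word with fewer than $n$ letters.

\begin{thm}[{\cite[Section 6]{EW16}, \cite[Theorem 5.3]{LW}}]\label{basis}
In $\tH$, the space $\Hom(\x,\y)$ is a free $\Bbbk[t]$-module with basis
\[
\{c_\sS^*c_\sT\mid\la\in\Lambda,\ \sS\in\Path(\la,\y),\ \sT\in\Path(\la,\x)\}.
\]
The basis is cellular, and its elements with $\ell(\la)<n$ span the intersection with $J_n$.
\end{thm}

This is a special case of a theorem about arbitrary parabolic Coxeter systems. It is proved in characteristic zero in \cite{LW} and extends to other fields by base change \cite[Example 1.11]{BHN}. A proof for all realisations, with the cinching relation, is given in \cite[Section 4]{Haz}.

It follows that $\Hom(\w,\ula)/J_{\ell(\la)}$ is free on the leaves $c_\sT$ with $\sT\in\Path(\la,\w)$. In particular $\End(\ula)/J_{\ell(\la)}=\Bbbk[t]$, and
\begin{equation}\label{nopath}
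\text{if }\Path(\la,\w)=\varnothing,\text{ then any morphism to }\ula\text{ which factors through }\w\text{ lies in }J_{\ell(\la)}.
\end{equation}

Now set $t=0$. A {\sf module} is a graded contravariant $\Bbbk$-linear functor from $\cH$ to finite-dimensional graded vector spaces. By Theorem~\ref{basis}, every identity morphism is a sum of morphisms factoring through the words $\ula$. So restricting to these words identifies modules with finite-dimensional graded right modules for the algebra
\[
h=\bigoplus_{\la,\mu\in\Lambda}\Hom(\ula,\umu).
\]
{\em When we speak of the degrees or the dimension of a module $M$, we always mean those of the $h$-module $\bigoplus_\mu M(\umu)$.} The shift is $M\langle j\rangle_i=M_{i-j}$. For modules, $\Hom$ and $\Ext$ refer to maps of degree zero.

The {\sf standard module} $\Delta(\la)=\Hom(-,\ula)/J_{\ell(\la)}$ is generated by $\on_\ula$, and $\dim_q\Delta(\la)(\umu)=D_{\la,\mu}(q)$. The space $\Delta(\la)(\w)$ carries the form $(f,g)\mapsto fg^*\in\End(\ula)/J_{\ell(\la)}=\Bbbk$, which takes the value $1$ on the generator. By the theory of graded cellular algebras \cite{GL,HM}, the algebra $h$ is quasi-hereditary. The quotients $L(\la)$ of the $\Delta(\la)$ by the radicals of these forms are absolutely simple, and they represent the simple modules up to shift. The {\sf $p$-Kazhdan--Lusztig polynomials} are
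\[
{}^pn_{\la,\mu}(q)=\sum_j[\Delta(\la):L(\mu)\langle j\rangle]\,q^j.
\]

A graded projective resolution is {\sf linear} if its $i$th term is generated in degree $i$ for all $i$. We call $\cH$ {\sf standard Koszul} \cite{ADL} if $h$ is non-negatively graded, $h_0$ is semisimple, and the left and right standard modules have linear projective resolutions.

\section{The cube of a reduced word}\label{sec:cube}

For a set $U$ of vectors, we write $\Sigma U$ for the sum of its elements.

\begin{prop}\label{cube}
Let $\w$ be a reduced word for $\mu\in\Lambda$. There is a set $C$ of pairwise orthogonal vectors, each a non-empty sum of simple coroots, such that taking endpoints is a bijection from the paths on $\w$ to $\{\mu+\Sigma U\mid U\subseteq C\}$. In particular, $|\Path(\la,\w)|\leq1$ for all $\la\in\Lambda$.
\end{prop}

\begin{proof}
For the empty word take $C=\varnothing$. Suppose that $C$ has been found for $\w$. Let $\alpha=\alpha_s$ satisfy $\langle\mu,\alpha\rangle=1$, so that $\w s$ is a reduced word for $\mu'=\mu-\alpha^\vee$. By \eqref{minuscule},
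\[
\langle\mu+\Sigma U,\alpha\rangle=1+\sum_{\gamma\in U}\langle\gamma,\alpha\rangle\in\{-1,0,1\}\qquad\text{for all }U\subseteq C.
\]
So the integers $\langle\gamma,\alpha\rangle$, for $\gamma\in C$, are non-positive and have sum at least $-2$. Put
\[
C_0=\{\gamma\in C\mid\langle\gamma,\alpha\rangle=0\},\qquad\delta=\Sigma(C\setminus C_0).
\]

The endpoints which pair to $1$ with $\alpha$ are the $\mu+\Sigma U$ with $U\subseteq C_0$. The two extensions of the corresponding path end at
\[
\mu'+\Sigma U\qquad\text{and}\qquad\mu'+\alpha^\vee+\Sigma U.
\]
Endpoints which pair to $-1$ with $\alpha$ exist only if $\langle\delta,\alpha\rangle=-2$. They are then the $\mu+\delta+\Sigma U$ with $U\subseteq C_0$, and the two extensions end at
\[
\mu'+(\delta+\alpha^\vee)+\Sigma U\qquad\text{and}\qquad\mu'+(\delta+\alpha^\vee)+\alpha^\vee+\Sigma U.
\]
No other path extends to $\w s$. We therefore take
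\[
C'=\begin{cases}C_0\cup\{\alpha^\vee,\ \delta+\alpha^\vee\}&\text{if }\langle\delta,\alpha\rangle=-2,\\ C_0\cup\{\alpha^\vee\}&\text{otherwise.}\end{cases}
\]
The elements of $C_0$ are orthogonal to $\alpha^\vee$ and to $\delta$, and in the first case $\langle\delta+\alpha^\vee,\alpha\rangle=0$. So the listed vectors are pairwise orthogonal. Each is a non-empty sum of simple coroots, hence non-zero. They are therefore linearly independent, and the endpoints found above are distinct.
\end{proof}

\begin{eg}
For the word $s_2s_1s_3s_2$ in type $(A_3,A_1\times A_1)$, the successive sets $C$ are
\[
\{\alpha_2^\vee\},\qquad\{\alpha_1^\vee\},\qquad\{\alpha_1^\vee,\alpha_3^\vee\},\qquad\{\alpha_2^\vee,\ \alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee\}.
\]
The last of these records two nested cups.
\end{eg}

\section{The norms of light leaves}\label{sec:norm}

In this section we work in $\tH$. The {\sf norm} of a morphism $f\colon\w\to\ula$ is the image of $ff^*$ in $\End(\ula)/J_{\ell(\la)}=\Bbbk[t]$.

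\begin{lem}\label{barbell}
We have $\on_\ula\otimes\barb_s\equiv\langle\la,\alpha_s\rangle\,t\,\on_\ula$ modulo $J_{\ell(\la)}$.
\end{lem}

\begin{proof}
Let $\la=x^{-1}\omega$ with $x\in{}^PW$. Move $\alpha_s$ to the left using \eqref{force}. Each term containing a gap factors through a shorter word. The remaining term is $x(\alpha_s)\otimes\on_\ula=\langle\omega,x\alpha_s\rangle\,t\,\on_\ula$.
\end{proof}

\begin{prop}\label{norm}
If $\sT$ is a path on a reduced word for an element of $\Lambda$, then $\deg\sT\geq0$ and the norm of $c_\sT$ is $\pm t^{\deg\sT}$.
\end{prop}

\begin{proof}
We induct on the length of the word, the empty word being trivial. Let $\w s$ be reduced and let $\langle\la,\alpha_s\rangle=1$. Consider a path on $\w$ which ends at $\la$ or $s\la$, with leaf $f$ and degree $d$. By induction $f$ has norm $a=\pm t^d$. We compute the norms of the two extensions in \eqref{leaves}.

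\smallskip\noindent{\bf Case 1: the path ends at $\la$. }
Since $J_n\otimes\on_s\subseteq J_{n+1}$, the leaf $f\otimes\on_s$ has norm $a$. By Lemma~\ref{barbell}, the leaf $f\otimes\spot_s$ has norm $at$. Their degrees are $d$ and $d+1$, as required.

\smallskip\noindent{\bf Case 2: the path ends at $s\la$. }
Here $f\colon\w\to\ula s$. The word $\ula s$ has one path ending at $s\la$ and one ending at $\la$. The corresponding basis elements of $\End(\ula s)$ are $\on_{\ula s}$ and $\on_\ula\otimes\gap_s$. Theorem~\ref{basis} therefore gives
\begin{equation}\label{expand}
ff^*=a\,\on_{\ula s}+b\,\on_\ula\otimes\gap_s+r,
\end{equation}
where $b\in\Bbbk[t]$, and $r$ is a sum of morphisms factoring through words $\unu$ with $\nu\neq\la$ and $\ell(\nu)\leq\ell(\la)$. The first coefficient is the norm $a$ because the other terms lie in $J_{\ell(s\la)}$. No path on such a word $\unu$ ends at $\la$ or $s\la$, and hence no path on $\unu s$ does either. By \eqref{nopath}, the term $r$ contributes nothing to the norms computed below.

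We first determine $b$. No path on $\w$ ends at $\la$, since otherwise two paths on $\w s$ would end at $\la$, contrary to Proposition~\ref{cube}. By \eqref{nopath}, the morphism $(\on_\ula\otimes\spot_s)f\colon\w\to\ula$ has norm zero. By \eqref{expand} and Lemma~\ref{barbell}, this norm is $at+bt^2$. Therefore
\[
a=-bt.
\]
In particular $d\geq1$ and $b=\mp t^{d-1}$.

The two new leaves are $g=(\on_\ula\otimes\fork_s)(f\otimes\on_s)$ and $(\on_\ula\otimes\spot_s)g$, of degrees $d-1$ and $d$. By \eqref{unit} we have $\fork_s\fork_s^*=0$ and $\fork_s(\gap_s\otimes\on_s)\fork_s^*=\on_s$. So \eqref{expand} gives
\[
gg^*=(\on_\ula\otimes\fork_s)(ff^*\otimes\on_s)(\on_\ula\otimes\fork_s^*)=b\,\on_{\ula s}+r',
\]
where $r'$ is a sum of morphisms factoring through the words $\unu s$. Thus $g$ has norm $b=\mp t^{d-1}$. By Lemma~\ref{barbell}, the leaf $(\on_\ula\otimes\spot_s)g$ has norm $bt=\mp t^d$.
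\end{proof}

\begin{eg}
In type $(C_2,A_1)$, with $S=\{s_0,s_1\}$, the word $s_0s_1s_0$ has a path of degree zero ending at $s_0\omega$. Its leaf has norm $\langle\alpha_{s_0}^\vee,\alpha_{s_1}\rangle=-1$. For the transposed Cartan matrix the norm would be $-2$, which is the first instance of the anomalies in characteristic $2$ found in \cite{Bai}. So it matters that \eqref{minuscule} holds for the root system which defines the category.
\end{eg}

\section{Decomposition numbers and linear resolutions}\label{sec:koszul}

We now return to $\cH$.

\subsection{Graded decomposition numbers}
The following result contains Theorem B and the second assertion of Theorem A.

\begin{thm}\label{decomp}
Each $D_{\la,\mu}(q)$ is $0$ or $q^d$ with $d\geq0$. Over any field the following hold.
\begin{enumerate}
\item The module $\Delta(\la)$ lies in degrees $\geq0$, and $L(\la)=\Delta(\la)/\Delta(\la)_{>0}$.
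\item The algebra $h$ is non-negatively graded and $h_0$ is semisimple.
\item We have $({}^pn_{\la,\mu}(q))=D(q)D(0)^{-1}$, and this is the matrix of classical anti-spherical Kazhdan--Lusztig polynomials.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{cube} and~\ref{norm}, the space $\Delta(\la)(\umu)$ is either zero or spanned by one leaf, of some degree $d\geq0$. The form on this leaf is $\pm t^d$ evaluated at $t=0$, which is non-zero exactly when $d=0$. This proves the first statement and (1), and shows that
\begin{equation}\label{simple}
\dim_qL(\la)(\umu)=D_{\la,\mu}(0).
\end{equation}

The basis of $h$ given by Theorem~\ref{basis} lies in non-negative degrees. Its degree zero part has $\sum_\la(\dim L(\la))^2$ elements, by \eqref{simple}. The $L(\la)$ are pairwise non-isomorphic absolutely simple $h_0$-modules, so the map $h_0\to\prod_\la\End_\Bbbk L(\la)$ is surjective. It is bijective by dimension, which proves (2).

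Put $N(q)=({}^pn_{\la,\mu}(q))$. Evaluating a composition series of $\Delta(\la)$ on $\umu$ and using \eqref{simple} gives $D(q)=N(q)D(0)$. Hence $N(q)=D(q)D(0)^{-1}$, and $N(0)$ is the identity matrix.

It remains to identify $N(q)$. The anti-spherical module of the Hecke algebra has a standard basis $\{n_\la\}$, on which the Kazhdan--Lusztig generators act by
\[
n_\la b_s=\begin{cases}n_{s\la}+q^{\langle\la,\alpha_s\rangle}n_\la&\text{if }\langle\la,\alpha_s\rangle\neq0,\\0&\text{otherwise.}\end{cases}
\]
Its Kazhdan--Lusztig basis element for $\mu$ is the unique bar-invariant element of $n_\mu+\sum_\la q\ZZ[q]n_\la$; see \cite[Section 3]{Soe}. If $\umu=s_1\cdots s_k$, then $\sum_\la D_{\la,\mu}(q)n_\la=n_\omega b_{s_1}\cdots b_{s_k}$ is bar-invariant. Since $D(0)^{-1}$ has integer entries, $\sum_\la{}^pn_{\la,\mu}(q)n_\la$ is bar-invariant as well. It has the required form because $N(0)$ is the identity.
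\end{proof}

In simply laced types the answer is even more explicit. This is not needed for Theorem A.

\begin{cor}
Suppose that $\Phi$ is simply laced and that the coroots have squared length $2$. Then $h$ is basic. We have ${}^pn_{\la,\mu}(q)=q^{|\la-\mu|^2/2}$ if $\la$ is a vertex of the cube of $\umu$, and ${}^pn_{\la,\mu}(q)=0$ otherwise.
\end{cor}

\begin{proof}
Let $(\la_i)$ be a path on $\umu=s_1\cdots s_k$ which ends at $\la$, and let $(\mu_i)$ be the path which ends at $\mu$. If $\la_i=s_i\la_{i-1}$, then $(\la_i,\mu_i)=(\la_{i-1},\mu_{i-1})$. If $\la_i=\la_{i-1}$, then $(\la_i,\mu_i)=(\la_{i-1},\mu_{i-1})-\langle\la_{i-1},\alpha_{s_i}\rangle$. So the path has degree $(\omega,\omega)-(\la,\mu)=|\la-\mu|^2/2$. Hence $D(0)$ is the identity matrix, and the result follows from Theorem~\ref{decomp} and \eqref{simple}.
\end{proof}

\subsection{Wall-crossing}
Fix $s\in S$. For a module $M$, define a module $\theta M$ by
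\[
(\theta M)(\w)=M(\w s),\qquad(\theta M)(f)=M(f\otimes\on_s).
\]
The functor $\theta$ is exact. Applying $M$ to $\on_\w\otimes\spot_s$ and to $\on_\w\otimes\spot_s^*$ gives natural maps
\[
\eta_M\colon M\langle1\rangle\to\theta M,\qquad\varepsilon_M\colon\theta M\to M\langle-1\rangle.
\]

\begin{lem}\label{adjoint}
There are isomorphisms $\Ext^i(\theta X,M)\cong\Ext^i(X,\theta M)$ under which the map to
\[
\Ext^i(X\langle1\rangle,M)=\Ext^i(X,M\langle-1\rangle)
\]
induced by $\eta_X$ corresponds to the map induced by $\varepsilon_M$.
\end{lem}

\begin{proof}
Send $\varphi\colon\theta X\to M$ to the map $\varphi'\colon X\to\theta M$ with $\varphi'_\w=\varphi_{\w s}\circ X(\on_\w\otimes\scap_s)$. By \eqref{zigzag} this is a natural bijection, whose inverse is defined in the same way using $\scup_s$. Since $\scap_s(\spot_s^*\otimes\on_s)=\spot_s$, we have $\varepsilon_M\varphi'=\varphi\eta_X$ up to the shift. This is the case $i=0$. Being exact and self-adjoint, $\theta$ takes a projective resolution of $X$ to a projective resolution of $\theta X$. The general case follows by applying the case $i=0$ to each term.
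\end{proof}

\begin{lem}\label{ses}
If $\langle\la,\alpha_s\rangle=1$, then there is an exact sequence
\[
0\longrightarrow\Delta(\la)\langle1\rangle\xrightarrow{\ \eta\ }\theta\Delta(\la)\xrightarrow{\ \pi\ }\Delta(s\la)\longrightarrow0.
\]
\end{lem}

\begin{proof}
For $g\colon\w s\to\ula$, put $\pi(g)=(g\otimes\on_s)(\on_\w\otimes\scup_s)\colon\w\to\ula s$. This is natural in $\w$ and carries $J_{\ell(\la)}$ into $J_{\ell(\la)+1}$, so it defines a module map. By \eqref{leaves}, the basis of $\Delta(\la)(\w s)$ consists of the two families
\[
c_\sT\otimes\spot_s\quad(\sT\in\Path(\la,\w)),\qquad(\on_\ula\otimes\scap_s)(c_\sS\otimes\on_s)\quad(\sS\in\Path(s\la,\w)).
\]
The map $\eta$ takes the basis of $\Delta(\la)(\w)$ to the first family. The map $\pi$ sends $c_\sT\otimes\spot_s$ to $c_\sT\otimes\spot_s^*$, which factors through $\ula$ and so is zero in $\Delta(s\la)$. By \eqref{zigzag}, it sends the second family to the basis $\{c_\sS\}$ of $\Delta(s\la)(\w)$.
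\end{proof}

\begin{lem}\label{kernel}
Let $L=L(\nu)$. Either $\theta L$ lies in degrees $\geq0$, or $\varepsilon_L$ is surjective and its kernel lies in degrees $\geq0$.
\end{lem}

\begin{proof}
The module $\theta L$ is a quotient of $\theta\Delta(\nu)$. Sorting paths by their last step shows that $\theta\Delta(\nu)=0$ if $\langle\nu,\alpha_s\rangle=0$, and that otherwise
\[
\dim_q\theta\Delta(\nu)=q^{\langle\nu,\alpha_s\rangle}\dim_q\Delta(\nu)+\dim_q\Delta(s\nu).
\]
By Theorem~\ref{decomp}(1), the first alternative holds unless $\langle\nu,\alpha_s\rangle=-1$. In that case $\theta L$ lies in degrees $\geq-1$, and
\[
\dim(\theta L)_{-1}\leq\dim\Delta(\nu)_0=\dim L.
\]
Moreover $\unu\cong\w s$ for some word $\w$. The morphism $\on_{\w s}\otimes\spot_s^*$ has the left inverse $\on_\w\otimes\fork_s$, so $\varepsilon_L$ maps $(\theta L)(\w s)$ onto $L(\w s)\neq0$. Since $L$ is simple, $\varepsilon_L$ is surjective. Its target lies in degree $-1$, so the displayed inequality shows that $\varepsilon_L$ is bijective in that degree.
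\end{proof}

\subsection{Linear resolutions}

\begin{thm}\label{vanish}
If $M$ lies in degrees $>i$, then $\Ext^i(\Delta(\mu),M)=0$ for all $\mu\in\Lambda$.
\end{thm}

\begin{proof}
We induct on $\ell(\mu)$, for all $i$ and $M$ at once. The module $\Delta(\omega)=\Hom(-,\varnothing)$ is projective and generated in degree $0$, which settles the case $\mu=\omega$. Otherwise write $\mu=s\la$ with $\langle\la,\alpha_s\rangle=1$. By passing to composition factors, we may assume that $M=L(\nu)\langle j\rangle$ with $j>i$. Lemmas~\ref{adjoint} and~\ref{ses} give an exact sequence
\[
\Ext^{i-1}(\Delta(\la),M\langle-1\rangle)\to\Ext^i(\Delta(\mu),M)\to\Ext^i(\Delta(\la),\theta M)\xrightarrow{\ \varepsilon_*\ }\Ext^i(\Delta(\la),M\langle-1\rangle).
\]
The first term vanishes by induction, because $j-1>i-1$. It remains to show that $\varepsilon_*$ is injective, and for this we use Lemma~\ref{kernel}. If $\theta M$ lies in degrees $\geq j$, then the source of $\varepsilon_*$ vanishes by induction. If not, there is an exact sequence
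\[
0\to K\to\theta M\xrightarrow{\ \varepsilon_M\ }M\langle-1\rangle\to0
\]
with $K$ in degrees $\geq j$. The kernel of $\varepsilon_*$ is then a quotient of $\Ext^i(\Delta(\la),K)$, which vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
The statement about $p$-Kazhdan--Lusztig polynomials is Theorem~\ref{decomp}(3). By Theorem~\ref{decomp}(2), the algebra $h$ is non-negatively graded with $h_0$ semisimple, so its radical is $h_{>0}$. Let $Q_\bullet$ be a minimal graded projective resolution of $\Delta(\mu)$. Since $\Delta(\mu)$ is generated in degree $0$, minimality implies that $Q_i$ is generated in degrees $\geq i$. It also implies that
\[
\Hom(Q_i,L(\nu)\langle j\rangle)=\Ext^i(\Delta(\mu),L(\nu)\langle j\rangle),
\]
and this vanishes for $j>i$ by Theorem~\ref{vanish}. So $Q_i$ is generated in degree exactly $i$, and the resolution is linear. The anti-involution $*$ carries these resolutions to linear resolutions of the left standard modules. Hence $\cH$ is standard Koszul.
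\end{proof}

\begin{rmk}
As in \cite{BDHN}, it follows that $h$ is Koszul \cite[Theorem 1]{ADL}, and hence that the radical filtration of each standard module is its grading filtration \cite[Proposition 2.4.1]{BGS}.
\end{rmk}

\begin{thebibliography}{BDFHN}

\bibitem[AR]{AR} P.~Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties III: positivity conditions}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[ADL]{ADL} I.~\'Agoston, V.~Dlab and E.~Luk\'acs, \emph{Quasi-hereditary extension algebras}, Algebr. Represent. Theory \textbf{6} (2003).

\bibitem[Bai]{Bai} J.~Baine, \emph{(Co)Minuscule Hecke categories}, arXiv:2409.16131.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[Boe]{Boe} B.~Boe, \emph{Kazhdan--Lusztig polynomials for Hermitian symmetric spaces}, Trans. Amer. Math. Soc. \textbf{309} (1988).

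\bibitem[BDFHN]{BDFHN} C.~Bowman, M.~De~Visscher, N.~Farrell, A.~Hazi and E.~Norton, \emph{Oriented Temperley--Lieb algebras and combinatorial Kazhdan--Lusztig theory}, arXiv:2212.09402.

\bibitem[BDHN]{BDHN} C.~Bowman, M.~De~Visscher, A.~Hazi and E.~Norton, \emph{The anti-spherical Hecke categories for Hermitian symmetric pairs}, Adv. Math. (2025), arXiv:2208.02584.

\bibitem[BHN]{BHN} C.~Bowman, A.~Hazi and E.~Norton, \emph{The modular Weyl--Kac character formula}, Math. Z. \textbf{302} (2022).

\bibitem[Bre]{Bre} F.~Brenti, \emph{Parabolic Kazhdan--Lusztig polynomials for Hermitian symmetric pairs}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra II: Koszulity}, Transform. Groups \textbf{15} (2010).

\bibitem[CIS]{CIS} D.~Collingwood, R.~Irving and B.~Shelton, \emph{Filtrations on generalized Verma modules for Hermitian symmetric pairs}, J. Reine Angew. Math. \textbf{383} (1988).

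\bibitem[EW14]{EW14} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014).

\bibitem[EW16]{EW16} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016).

\bibitem[ES]{ES} T.~Enright and B.~Shelton, \emph{Categories of highest weight modules: applications to classical Hermitian symmetric pairs}, Mem. Amer. Math. Soc. \textbf{67} (1987), no.~367.

\bibitem[GL]{GL} J.~Graham and G.~Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996).

\bibitem[Haz]{Haz} A.~Hazi, \emph{Some remarks on realizations defining diagrammatic Hecke categories}, arXiv:2608.02187.

\bibitem[HM]{HM} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. \textbf{225} (2010).

\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{The anti-spherical category}, Adv. Math. \textbf{405} (2022).

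\bibitem[Soe]{Soe} W.~Soergel, \emph{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory \textbf{1} (1997).

\bibitem[Ste]{Ste} J.~Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. \textbf{5} (1996).

\bibitem[Vog]{Vog} D.~Vogan, \emph{Irreducible characters of semisimple Lie groups II: the Kazhdan--Lusztig conjectures}, Duke Math. J. \textbf{46} (1979).

\bibitem[Wil]{Wil} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017).

\end{thebibliography}

\end{document}
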